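\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{assump}{Assumption}
\renewcommand\theassump{\Alph{assump}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\dW}{d_W}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The mean field limit of games with controlled jumps]{The mean field limit of games with controlled jumps: An Osgood criterion and generic non-convergence of subgame perfect equilibria}
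\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider symmetric $n$-player games on a finite horizon, in which each state is a jump-diffusion and each player chooses the size of her jumps at the times of a Poisson clock. We ask whether their subgame perfect equilibria converge to the mean field game. The answer depends on the size $\omega(\delta)$ of the set of $\delta$-optimal jumps. If the master field is Lipschitz and $\omega$ satisfies Osgood's condition, then all of them converge, although every move is observed. For every other modulus, convergence can fail. Our main result is that it does fail for generic smooth data with a strongly convex jump cost: there are exact subgame perfect equilibria whose empirical measures stay at a fixed distance from the mean field solution. This happens even when the game is strictly monotone in the sense of Lasry and Lions, and even on horizons so short that Markovian equilibria converge.
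\end{abstract}

\maketitle

\section{Introduction}

Mean field games (MFGs) go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. Their use in place of games with many players rests on two kinds of results. The first says that an MFG solution gives approximate equilibria of the $n$-player game. The second, known as the convergence problem, says that equilibria of the $n$-player game are close to MFG solutions. When the players control the drift of a non-degenerate diffusion, convergence of closed-loop equilibria was proved by Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} under monotonicity. Lacker \cite{La} obtained it for all path-dependent equilibria, with a weak notion of MFG solution; see also \cite{LLF,Dj}.

MFGs with controlled jump sizes were studied by Benazzoli, Campi and Di Persio, who proved existence of solutions in \cite{BCD} and a result of the first kind in \cite{BCD2}. Their main example is an illiquid interbank market, where a bank can act only when its Poisson clock rings. In that linear-quadratic model they compute particular equilibria and observe that these converge.

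In this paper we study the convergence problem for this type of control. The state of player $i$ takes values in the $d$-dimensional torus and follows
\begin{equation}\label{dyn}
dX^i_t=\sigma\,dW^i_t+\gamma^i_t\,dN^i_t,\qquad t\in[0,T],
\end{equation}
where the $W^i$ are Brownian motions and the $N^i$ are Poisson processes with intensity $\lambda$. At each jump time of $N^i$, which we call an \emph{opportunity}, a random mark $z^i_t$ is drawn. Player $i$ then chooses $\gamma^i_t$, knowing the whole past, in order to minimize
\begin{equation}\label{cost}
\E\left[\int_0^T f(X^i_t,\mu^{n,i}_t)\,dt+\int_0^T\ell(X^i_{t-},\gamma^i_t,z^i_t)\,dN^i_t+g(X^i_T,\mu^{n,i}_T)\right].
\end{equation}
Here $\mu^{n,i}_t$ is the empirical measure of the other players.

Brownian noise does not hide a jump. The change of measure behind \cite{La} is therefore not available, and a player who deviates can be punished. The relevant question is whether such punishments can be credible, so we work with subgame perfect equilibria. Punishments are known to destroy the mean field limit in ergodic games \cite{CR} and in some finite-state examples \cite{DGG}. On a finite horizon, the classical ways to make them credible are to have several equilibria at the last stage \cite{BK} or to accept approximate optimality \cite{Ra}. In a monotone game with strongly convex costs, one might expect backward induction to force all exact equilibria towards the unique MFG solution. We show that this is false, and we identify the condition under which it is true. Our results are the following.

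\begin{itemize}
\item Let $\omega(\delta)$ bound the mean distance between $\delta$-optimal jumps and optimal ones. If the MFG has a Lipschitz master field and $\int_0^1 d\delta/\omega(\delta)=\infty$, then \emph{all} subgame perfect equilibria converge (Theorem \ref{thm:osgood}). This covers monotone games with finitely many jump sizes and random fees, on any horizon and at the sampling rate (Corollary \ref{cor:lots}). For every modulus with a finite integral there is a counterexample (Theorem \ref{thm:toy}).\smallskip
\item For smooth data with a strongly convex jump cost, convergence fails as soon as two locations influence each other through the terminal cost (Theorem \ref{thm:main}). The equilibria we construct are exact and exist for all large $n$, whatever the values of $T,\lambda,\sigma>0$. The influence condition can always be obtained by an arbitrarily small change of $g$ that leaves the MFG solutions unchanged. On short horizons the same games have Markovian equilibria that do converge (Proposition \ref{prop:conv}).
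\end{itemize}

The closest earlier work is that of Kamada and Kandori \cite{KK} on revision games, in which the actions of a static game can be revised at Poisson times before a deadline; see \cite{CKLS} for asynchronous revisions. They discovered that a reward of size $\delta$ can support a move of size $\sqrt\delta$, so that cooperation can grow out of nothing backwards from the deadline, and they found an integral condition for this to happen. That mechanism is theirs, and Section \ref{sec:toy} is a direct adaptation of their trigger strategies.

Trigger strategies of that kind do not give Theorem \ref{thm:main}. The interaction has no sign, so only a local coalition gains from cooperating, and the remaining players must reply exactly optimally. Moreover, the argument of \cite{KK} needs an infinite chain of future moves, whereas each jump may take the state away from the region where cooperation pays. We deal with these points on two scales. First we build an exact equilibrium that penalizes one player by $n^{-12}$, using a chain of moves that waits for very unlikely Brownian excursions. Then we amplify this threat into a displacement of the population that does not depend on $n$.

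The plan is as follows. Section \ref{sec:model} describes the games. Section \ref{sec:osgood} proves the convergence theorem. Section \ref{sec:markov} constructs Markovian equilibria near the horizon, and Section \ref{sec:main} proves the main theorem. Section \ref{sec:toy} treats an explicit model, and Section \ref{sec:concl} concludes. Two technical results are proved in the appendix.

\section{The $n$-player game and the MFG with controlled jumps}\label{sec:model}

\subsection{Notation}
Let $\T=\R^d/\mathbb Z^d$, with distance $|x-y|$. Let $\cP$ be the set of probability measures on $\T$, with the $1$-Wasserstein distance $\dW$. The space $\T^n$ carries the Euclidean distance, and $\Lip$ denotes a Lipschitz constant in the space variable. For $\bx\in\T^n$, $n\ge2$, we set
\[
m_\bx=\frac1n\sum_{j}\delta_{x_j},\qquad m^i_\bx=\frac1{n-1}\sum_{j\ne i}\delta_{x_j},\qquad f^i(\bx)=f(x_i,m^i_\bx),\qquad g^i(\bx)=g(x_i,m^i_\bx).
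\]
Note that $\dW(m_\bx,m_\bx^i)\le C/n$. We write $\bx+e_ja$ for the configuration in which $x_j$ is replaced by $x_j+a$, and $D_j$ for the gradient in $x_j$. The empirical measure of the players is $\mu^n_t=m_{\bX_t}$. Constants $C$ may change from line to line and never depend on $n$.

Let $r_n$ be $n^{-1/2}$ if $d=1$, $n^{-1/2}\log(1+n)$ if $d=2$, and $n^{-1/d}$ if $d\ge3$. For independent $\T$-valued variables $Y^1,\dots,Y^n$, not necessarily identically distributed,
\begin{equation}\label{sampling}
\E\,\dW(m_\bY,\E m_\bY)\le Cr_n .
\end{equation}
This follows from the dyadic argument of \cite{FG}. Indeed, $\dW(\mu,\mu')\le C2^{-K}+C\sum_{k\le K}2^{-k}\sum_Q|\mu(Q)-\mu'(Q)|$, where $Q$ runs over the dyadic cubes of side $2^{-k}$. In our case the inner sum has mean at most $(2^{kd}/n)^{1/2}$, and we take $2^{Kd}$ of order $n$.

\subsection{Assumptions}
The following conditions hold throughout.

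\begin{assump}\label{assA}\leavevmode
\begin{itemize}
\item[(A.1)] $T,\sigma,\lambda>0$, and the action space $A\subset\R^d$ is compact. The initial states are i.i.d.\ with law $\chi$. The marks are i.i.d.\ with law $\nu$ on a standard Borel space $Z$. Initial states, marks, Brownian motions and Poisson processes are independent.
\item[(A.2)] $f,g:\T\times\cP\to\R$ are Lipschitz. The cost $\ell:\T\times A\times Z\to\R$ is bounded, Borel, and continuous in $(x,a)$.
\end{itemize}
\end{assump}

When $Z$ is a single point, we say that there are no marks and drop $z$.

\subsection{Subgame perfect equilibria}
A \emph{history} $h$ ending at $(t,\bx)$ consists of a path of the states on $[0,t]$ with final value $\bx$, together with the finite list of the times, owners, marks and actions of the past opportunities. The path is continuous apart from the listed jumps. A \emph{node} $(h,j,z)$ is a history at whose end player $j$ receives a new opportunity with mark $z$. Her action $a$ then produces a history $h*a$ ending at $(t,\bx+e_ja)$. A \emph{strategy} of player $j$ is a Borel probability kernel from her nodes to $A$. A profile of strategies determines the law of the play after any history $h$. We denote by $J^i(h)$ the expected cost of player $i$ after $h$.

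\begin{definition}
A profile is an \emph{$\varepsilon$-perfect equilibrium} if, at every node $(h,j,z)$, player $j$ almost surely chooses an action that minimizes $a\mapsto\ell(x_j,a,z)+J^j(h*a)$ up to $\varepsilon$. For $\varepsilon=0$ it is a \emph{subgame perfect equilibrium} (SPE). It is \emph{Markovian} if the strategies depend only on $(t,\bx,z)$.
\end{definition}

For $\varepsilon=0$ this is the usual requirement that no player can gain, after any history, by changing her whole strategy. Indeed, backward induction shows that she cannot gain by changing it at her next $k$ opportunities, and the later ones matter by $o(1)$ as $k\to\infty$.

Let $H_t$ be the semigroup of $\sigma W$, on $\T$ or on $\T^n$. Given a continuous $G$ and a bounded Borel $S$, we call $v(t)=H_{T-t}G+\int_t^TH_{s-t}S(s)\,ds$ the \emph{mild solution} with terminal value $G$ and source $S$. Between opportunities the states are Brownian. Hence, under any profile and after any history ending at $(t,\bx)$,
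\begin{equation}\label{dynkin}
\E\,G(\bX_T)=v(t,\bx)-\E\int_t^TS(s,\bX_s)\,ds+\E\sum_{t<s\le T}\big(v(s,\bX_s)-v(s,\bX_{s-})\big).
\end{equation}

\subsection{The mean field game}
Fix a flow $m\in C([t,T];\cP)$, and consider one player with dynamics \eqref{dyn} and cost \eqref{cost}, where $m_s$ replaces $\mu_s^{n,i}$. Let $u$ be the unique bounded mild solution with terminal value $g(\cdot,m_T)$ and source
\[
f(x,m_s)+\lambda\int_Z\Big(\min_{a\in A}\{\ell(x,a,z)+u(s,x+a)\}-u(s,x)\Big)\nu(dz).
\]
For $v\in C(\T)$, define the \emph{regret} of an action by
\[
R[v](x,a,z)=\ell(x,a,z)+v(x+a)-\min_{a'\in A}\{\ell(x,a',z)+v(x+a')\}.
\]
By \eqref{dynkin}, the cost of any non-anticipative, possibly randomized control started at $(t,x)$ equals
\begin{equation}\label{regret}
u(t,x)+\E\int_t^TR[u(s)](X_{s-},\gamma_s,z_s)\,dN_s .
\end{equation}
Thus $u$ is the value function, and a control is optimal if and only if its regrets vanish almost surely.

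\begin{definition}
The flow $m$ is an \emph{MFG solution from $(t,\mu)$} if it is the flow of marginal laws of an optimally controlled state with law $\mu$ at time $t$. When no initial condition is mentioned, it is $(0,\chi)$.
\end{definition}

\begin{lemma}\label{lem:exist}
There is an MFG solution from every $(t,\mu)$. The $n$-player game has a Markovian SPE, and this remains true if the terminal costs $g^i$ are replaced by arbitrary continuous functions on $\T^n$.
\end{lemma}

The proof is a standard fixed point argument, given in Appendix \ref{app}.

\section{Convergence of all equilibria in the Osgood case}\label{sec:osgood}

A \emph{modulus} is a concave increasing homeomorphism $\omega$ of $[0,\infty)$. It satisfies \emph{Osgood's condition} if
\begin{equation}\label{osgood}
\int_0^1\frac{d\delta}{\omega(\delta)}=\infty .
\end{equation}

\begin{assump}\label{assB}
There are a constant $L$, a modulus $\omega$, and bounded Borel maps $U(t,x,\mu)\in\R$ and $\alpha(t,x,\mu,z)\in A$ with the following properties. We write $\Lambda=x+\alpha$ for the landing point.
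\begin{itemize}
\item[(B.1)] From every $(t,\mu)$ there is an MFG solution $m$ with value function $U(s,x,m_s)$, generated by the feedback $\alpha(s,x,m_s,z)$.
\item[(B.2)] We have $|U(t,x,\mu)-U(t,x,\mu')|\le L\dW(\mu,\mu')$ and
\[
\int_Z|\Lambda(t,x,\mu,z)-\Lambda(t,x',\mu',z)|\,\nu(dz)\le L\big(|x-x'|+\dW(\mu,\mu')\big).
\]
\item[(B.3)] For all $(t,x,\mu)$ and $\delta\ge0$,
\[
\int_Z\sup\big\{|x+a-\Lambda(t,x,\mu,z)|:\ R[U(t,\cdot,\mu)](x,a,z)\le\delta\big\}\,\nu(dz)\le\omega(\delta).
\]
\end{itemize}
\end{assump}

Conditions (B.1) and (B.2) say that the MFG has a Lipschitz master field with a Lipschitz feedback. Condition (B.3) limits how far a player can be moved by a reward of size $\delta$.

\begin{theorem}\label{thm:osgood}
Under Assumptions \ref{assA} and \ref{assB} there is a constant $C$ such that the following holds. Let $n\ge2$ and $\varepsilon\in[0,1]$, and let $y$ solve $y'=C\omega(y)$, $y(0)=C(r_n+\varepsilon)$. Let $m$ be the solution from $(0,\chi)$ given by {\rm(B.1)}. Then every $\varepsilon$-perfect equilibrium satisfies
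\[
|J^i(h)-U(t,x_i,m^i_\bx)|\le y(T),\qquad \sup_{s\le T}\E\,\dW(\mu^n_s,m_s)\le Cy(T),
\]
for all $i$ and all histories $h$, where $(t,\bx)$ is the end of $h$. If \eqref{osgood} holds, then $y(T)\to0$ as $n\to\infty$ and $\varepsilon\to0$.
\end{theorem}

\begin{proof}
Let $\delta(t)=\varepsilon+2\sup|J^i(h)-U(s,x_i,m^i_\bx)|$, the supremum being over all $i$ and all histories ending at some $(s,\bx)$ with $s\ge t$. This function is nonincreasing, and it is bounded uniformly in $n$.\medskip

\emph{Step 1: actions are nearly optimal for $U$.} A jump of player $j$ does not change $m^j_\bx$. So at a node $(h,j,z)$ at time $s$ we have $2|J^j(h*a)-U(s,x_j+a,m^j_\bx)|\le\delta(s)-\varepsilon$ for every $a$. The action actually chosen therefore satisfies
\begin{equation}\label{nearopt}
R[U(s,\cdot,m^j_\bx)](x_j,a,z)\le\delta(s).
\end{equation}

\emph{Step 2: the flow after a history.} Fix $h$ ending at $(t,\bx)$, and let $\bar m$ be the solution from $(t,m_\bx)$ given by (B.1). Let $Y^j$ start from $x_j$ and use the feedback $\alpha(s,\cdot,\bar m_s,\cdot)$, with the same noises and marks as $X^j$. The $Y^j$ are independent and $\E m_{\bY_s}=\bar m_s$. Put $e(s)=n^{-1}\sum_j\E|X^j_s-Y^j_s|$. By \eqref{sampling}, $\E\,\dW(m^j_{\bX_s},\bar m_s)\le e(s)+Cr_n$ for each $j$. The distance $|X^j-Y^j|$ changes only at the opportunities of $j$. Hence \eqref{nearopt}, (B.2) and (B.3) give
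\[
e(s)\le\lambda\int_t^s\big(\omega(\delta(s'))+2Le(s')+Cr_n\big)\,ds' .
\]
By Gronwall's lemma,
\begin{equation}\label{flow}
\max_j\sup_{s\ge t}\E\,\dW(m^j_{\bX_s},\bar m_s)\le Cr_n+C\int_t^T\omega(\delta(s))\,ds .
\end{equation}

\emph{Step 3: the costs.} Apply \eqref{regret} to the play of player $i$ after $h$, evaluated against the flow $\bar m$. By \eqref{nearopt} and (B.2), her regret at time $s$ lies between $0$ and $\delta(s)+2L\dW(m^i_{\bX_{s-}},\bar m_s)$. Since $f$ and $g$ are Lipschitz, \eqref{flow} yields
\[
|J^i(h)-U(t,x_i,m^i_\bx)|\le Cr_n+C\int_t^T\big(\delta(s)+\omega(\delta(s))\big)\,ds .
\]
By concavity, $\delta(s)\le C\omega(\delta(s))$. Therefore $\delta(t)\le C(r_n+\varepsilon)+C\int_t^T\omega(\delta(s))\,ds$, and comparison with the differential equation gives $\delta(t)\le y(T-t)$. This is the first estimate. For the second, repeat Step 2 from time $0$ with $Y_0^j=X_0^j$ and $\bar m=m$. The last claim follows from $\int_{y(0)}^{y(T)}d\delta/\omega(\delta)=CT$.
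\end{proof}

We now verify Assumption \ref{assB} in a natural class of games. Recall that $f$ is \emph{monotone} if $\int(f(x,\mu)-f(x,\mu'))(\mu-\mu')(dx)\ge0$, and \emph{strictly monotone} if equality forces $\mu=\mu'$. We use the duality argument of \cite{LL}. Let $m,m'$ be MFG solutions from $(t,\mu)$ and $(t,\mu')$, with value functions $u,u'$. Let $\mathcal R$ be the expected total regret, with respect to $u'$, of the control generating $m$, and define $\mathcal R'$ symmetrically. Evaluating each of the two controls against both flows by \eqref{regret}, we get
\begin{equation}\label{duality}
\begin{split}
\langle u(t)-u'(t),\mu-\mu'\rangle=\mathcal R+\mathcal R'&+\int_t^T\langle f(\cdot,m_s)-f(\cdot,m'_s),m_s-m'_s\rangle\,ds\\
&+\langle g(\cdot,m_T)-g(\cdot,m'_T),m_T-m'_T\rangle .
\end{split}
\end{equation}
In particular, the MFG solution is unique if $f$ is strictly monotone and $g$ is monotone.

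\begin{corollary}\label{cor:lots}
Let Assumption \ref{assA} hold with $A=\{a_1,\dots,a_k\}$, with $Z\subset\R^k$ bounded, and with $\ell(x,a_p,z)=\ell_p(x)+z_p$, the $\ell_p$ being Lipschitz. Suppose that $z_p-z_q$ has a bounded density under $\nu$ for $p\neq q$. Suppose also that $f$ and $g$ are monotone, and that $\Lip(g(\cdot,\mu)-g(\cdot,\mu'))\le C\dW(\mu,\mu')$. Then the MFG has a unique solution $m$, and every $\varepsilon$-perfect equilibrium satisfies
\[
\sup_{t\le T}\E\,\dW(\mu^n_t,m_t)\le C(r_n+\varepsilon).
\]
\end{corollary}

\begin{proof}
We check Assumption \ref{assB} with a linear modulus. By the density bound, for every $v\in C(\T)$ and every $x$,
\begin{equation}\label{margin}
\nu\big(z:\text{ two distinct actions have }R[v](x,\cdot,z)\le\delta\big)\le C_0\delta .
\end{equation}
This has three consequences. First, the optimal action is a.s.\ unique, and the bound in (B.3) holds with $\omega(\delta)=C\delta$ for every $v$. Second, if the numbers $\ell_p(x)+v(x+a_p)$ move by at most $\delta$, the optimal action changes with probability at most $2C_0\delta$. Value functions are uniformly Lipschitz, as mild solutions with bounded source and Lipschitz terminal value. So the optimal landing point is Lipschitz, with values in $L^1(\nu)$, both in $x$ and in the value function for the sup norm. Third, a rule that differs from the optimal one with probability $p$ has mean regret at least $p^2/(4C_0)$.

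Take two solutions as in \eqref{duality}, and let $\Sigma=\sup_s\dW(m_s,m'_s)$. Clearly $\|u-u'\|_\infty\le C\Sigma$. The mild formula and the gradient estimate for $H$ then give $\Lip(u(t)-u'(t))\le C\Sigma$. Let $p(s,x)$ be the probability that the optimal actions for $u$ and $u'$ differ at $(s,x)$. By \eqref{duality} and monotonicity,
\[
\int_t^T\langle p(s)^2,m_s\rangle\,ds\le C\mathcal R\le C\Sigma\,\dW(\mu,\mu').
\]
Couple the initial states optimally and use the same noises and marks. Gronwall's lemma gives
\[
\Sigma\le C\dW(\mu,\mu')+C\int_t^T\langle p(s),m_s\rangle\,ds\le C\dW(\mu,\mu')+C\big(\Sigma\,\dW(\mu,\mu')\big)^{1/2},
\]
so $\Sigma\le C\dW(\mu,\mu')$. Hence the solution from $(t,\mu)$ is unique, and $U(t,\cdot,\mu):=u(t)$ is Lipschitz in $\mu$. The restriction of a solution to $[s,T]$ is a solution from $(s,m_s)$, so $u(s)=U(s,\cdot,m_s)$. This also shows that $U$ is continuous in time. Taking for $\alpha$ the optimal action of smallest index, we obtain (B.1) and (B.2).
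\end{proof}

\section{Markovian equilibria near the horizon}\label{sec:markov}

We turn to smooth and strongly convex costs. The $\delta$-optimal actions now fill a set of radius of order $\sqrt\delta$, and this modulus violates \eqref{osgood}.

\begin{assump}\label{assC}\leavevmode
\begin{itemize}
\item[(C.1)] There are no marks, $A$ is convex, and $\ell$ extends to a $C^2$ function on $\T\times\R^d$.
\item[(C.2)] The derivatives $D_xg(x,\mu)$ and $D_mg(x,\mu,y)=D_y\frac{\delta g}{\delta m}(x,\mu,y)$, in the sense of \cite{CDLL}, exist and are Lipschitz in all their variables.
\item[(C.3)] For some $\kappa_1>\kappa_2\ge0$ we have $D_a^2\ell\ge\kappa_1I_d$ and $D^2_xg\ge-\kappa_2I_d$. For all $(x,\mu)$, the minimizer $\alpha_*(x,\mu)$ of $a\mapsto\ell(x,a)+g(x+a,\mu)$ over $A$ lies in the interior of $A$.
\end{itemize}
\end{assump}

Set $\kappa=(\kappa_1-\kappa_2)/2$. The myopic action $\alpha_*$ is Lipschitz by strong convexity, and it stays at a positive distance from $\partial A$ by compactness.

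As is usual for Nash systems (see \cite{CDLL,CiR}), we measure derivatives with the weights $w_{ii}=1$ and $w_{ij}=1/n$ for $i\ne j$. They satisfy $\sum_jw_{ij}\le2$ and $\sum_kw_{ik}w_{kj}\le3w_{ij}$. Let $I=[(T-\tau_*)_+,T]$, with $\tau_*\in(0,1]$ to be chosen. Let $\cA_L$ be the set of continuous feedback profiles $\gamma:I\times\T^n\to A^n$ that are Lipschitz in $\bx$ with $|D_k\gamma^j|\le Lw_{jk}$. It is complete for the distance $\sup_t\|\gamma(t)-\gamma'(t)\|$, where $\|\gamma(t)\|=\max_{j,\bx}|\gamma^j(t,\bx)|$. We denote by $P^\gamma_{t,s}$ the transition operator of $\bX$ under $\gamma$, and by $V^i[\gamma](t,\bx)$ the cost of player $i$. Her best reply at one opportunity is
\begin{equation}\label{BR}
B^i[\gamma](t,\bx)=\operatorname*{arg\,min}_{a\in A}\big\{\ell(x_i,a)+V^i[\gamma](t,\bx+e_ia)\big\}.
\end{equation}
We need profiles in which every action is a best reply plus a prescribed shift.

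\begin{proposition}\label{prop:shift}
Under Assumptions \ref{assA} and \ref{assC} there are $\tau_*,L,C>0$, independent of $n$ and $T$, with the following properties.
\begin{itemize}
\item[(a)] For $\gamma\in\cA_L$, the costs $V^i=V^i[\gamma]$ satisfy
\begin{equation}\label{est}
|D_jV^i|+\Lip(D_jV^i)\le Cw_{ij},\qquad|D_jV^i(t)-D_jg^i|\le Cw_{ij}\sqrt{T-t}.
\end{equation}
The function minimized in \eqref{BR} is $\kappa$-strongly convex, its minimizer is interior, and
\begin{equation}\label{myopic}
|B^i[\gamma](t,\bx)-\alpha_*(x_i,m^i_\bx)|\le C\sqrt{T-t}.
\end{equation}
\item[(b)] Let $t_1\in I$. Let $\xi:I\times\T^n\to(\R^d)^n$ be continuous and Lipschitz in $\bx$, with $\|\xi(t)\|\le(t_1-t)_+$ and $|D_k\xi^j|\le w_{jk}$. Then there is a unique $\gamma^\xi\in\cA_L$ with $\gamma^\xi=B[\gamma^\xi]+\xi$, and
\begin{equation}\label{stab}
\|\gamma^\xi(t)-\gamma^0(t)-\xi(t)\|\le C(t_1-t)_+^{3/2}.
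\end{equation}
\end{itemize}
In particular, $\gamma^0$ is a pure Markovian SPE of the game on $I$.
\end{proposition}

\begin{proof}
\emph{Step 1: the map $\gamma\mapsto B[\gamma]+\xi$ preserves $\cA_L$.} Given $L$, and for $\tau_*$ small, Lemma \ref{lem:apriori} gives \eqref{est} and the strong convexity. It also gives $\Lip(D_kV^i)\le Kw_{ik}$ with $K$ independent of $L$. The minimizer of a $\kappa$-strongly convex function over $A$ moves by at most $1/\kappa$ times the change in its gradient. This proves \eqref{myopic}, so $B[\gamma]$ and $B[\gamma]+\xi$ take values in the interior of $A^n$ when $\tau_*$ is small. By symmetry of second derivatives, $D_iV^i$ is $Kw_{ik}$-Lipschitz in $x_k$. Hence $|D_kB^i[\gamma]|\le L_0w_{ik}$, with $L_0$ independent of $L$. We fix $L=L_0+1$, and then $\tau_*$.\medskip

\emph{Step 2: contraction.} For $\gamma,\gamma'\in\cA_L$, subtracting the two backward equations gives
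\begin{equation}\label{diff}
V^i[\gamma](t)-V^i[\gamma'](t)=\int_t^TP^{\gamma'}_{t,s}S^i(s)\,ds,
\end{equation}
where
\[
S^i=\lambda\sum_j\big(V^i[\gamma](\bx+e_j\gamma^j)-V^i[\gamma](\bx+e_j\gamma'^j)\big)+\lambda\big(\ell(x_i,\gamma^i)-\ell(x_i,\gamma'^i)\big).
\]
By \eqref{est}, $|S^i|\le C\max_j|\gamma^j-\gamma'^j|$ pointwise. The gradient estimate \eqref{BEL} then yields
\begin{equation}\label{contr}
\|B[\gamma](t)-B[\gamma'](t)\|\le C\int_t^T\frac{\|\gamma(s)-\gamma'(s)\|}{\sqrt{s-t}}\,ds .
\end{equation}
For small $\tau_*$ this is a contraction of ratio $1/2$, which gives $\gamma^\xi$. It also gives $\sup_{s\ge t}\|\gamma^\xi(s)-\gamma^0(s)\|\le2(t_1-t)_+$. Inserting this bound in \eqref{contr} proves \eqref{stab}.
\end{proof}

Write $V^{\xi,i}=V^i[\gamma^\xi]$. We compare every profile with $\gamma^0$. The effect on player $i$ of an action $a$ of player $j$ at $(s,\bx)$ is
\[
\cE^{ij}(s,\bx,a)=V^{0,i}(s,\bx+e_ja)-V^{0,i}(s,\bx+e_j\gamma^{0,j})+\mathbf 1_{\{i=j\}}\big(\ell(x_i,a)-\ell(x_i,\gamma^{0,i})\big).
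\]
By \eqref{dynkin}, for any profile and any history ending at $(t,\bx)$ with $t\in I$,
\begin{equation}\label{excess}
J^i(h)-V^{0,i}(t,\bx)=\E\sum_j\int_t^T\cE^{ij}(s,\bX_{s-},\gamma^j_s)\,dN^j_s .
\end{equation}
We call this quantity the \emph{excess cost} of player $i$. Put $b=a-\gamma^{0,j}(s,\bx)$ and $q^{ij}(s,\bx)=D_jV^{0,i}(s,\bx+e_j\gamma^{0,j})$. By \eqref{est}, and because $\gamma^{0,j}$ is an interior minimizer,
\begin{equation}\label{taylor}
\frac\kappa2|b|^2\le\cE^{jj}\le C|b|^2,\qquad |q^{ij}|\le\frac Cn,\quad|\cE^{ij}-q^{ij}\cdot b|\le\frac Cn|b|^2\quad(i\ne j).
\end{equation}

\begin{proposition}\label{prop:conv}
After decreasing $\tau_*$, the following holds. For any MFG solution $m$, the optimal action $\alpha(s,x)$ is unique for $s\in I$ and is $L$-Lipschitz in $x$. It satisfies $|\alpha(s,x)-\alpha_*(x,m_T)|\le C\sqrt{T-s}$ and
\begin{equation}\label{close}
|\gamma^{0,i}(s,\bx)-\alpha(s,x_i)|\le C\big(\dW(m_\bx,m_s)+r_n\big).
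\end{equation}
If $T\le\tau_*$, then $\sup_s\E\,\dW(\mu_s^n,m_s)\le Cr_n$ under $\gamma^0$, and the MFG solution is unique.
\end{proposition}

\begin{proof}
The proof of Proposition \ref{prop:shift} applies to a single player with costs $f(\cdot,m_s)$ and $g(\cdot,m_T)$. The cost of the resulting feedback solves the equation for $u$, so it equals $u$. This gives the first assertions. It also shows that the transition operator $Q_{t,s}$ of the optimal state satisfies \eqref{BEL}.

Let $\gamma'^j(s,\bx)=\alpha(s,x_j)$, so that $\gamma'\in\cA_L$ and $P^{\gamma'}=Q^{\otimes n}$. Put
\[
\pi(s,\bx)=\dW(m_\bx,m_s)+r_n,\qquad M=\sup_{s,\bx,j}\frac{|\gamma^{0,j}-\gamma'^j|(s,\bx)}{\pi(s,\bx)}<\infty .
\]
Since $r_n\ge1/n$, moving one coordinate changes $\pi$ by a bounded factor. Since $m_s=m_tQ_{t,s}$, estimates \eqref{BEL} and \eqref{sampling} give $P^{\gamma'}_{t,s}\pi(s)\le C\pi(t)$. By \eqref{diff} with $\gamma=\gamma^0$,
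\[
V^{0,i}(t,\bx)-u(t,x_i)=P^{\gamma'}_{t,T}\big[g^i-g(x_i,m_T)\big]+\int_t^TP^{\gamma'}_{t,s}\big[f^i-f(x_i,m_s)+S^i(s)\big]\,ds .
\]
The first bracket has gradient in $x_i$ at most $C\pi(T)$, and the second is bounded by $C(1+M)\pi(s)$. Apply \eqref{BEL} for $Q$ in the variable $x_i$, and integrate over the other variables. The gradient in $x_i$ of the left side is then at most $C(1+\sqrt{\tau_*}M)\pi(t,\bx)$. Strong convexity gives $M\le C(1+\sqrt{\tau_*}M)$, and \eqref{close} follows for small $\tau_*$.

If $T\le\tau_*$, couple $\bX$ with i.i.d.\ optimal states as in Step 2 of the proof of Theorem \ref{thm:osgood}. Then \eqref{close} and Gronwall's lemma give the rate. Since $\gamma^0$ does not depend on $m$, the solution is unique.
\end{proof}

\section{Non-convergence in the smooth convex case}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{assA} and \ref{assC}, let $m$ be an MFG solution. Suppose that there are points $y_1,y_2\in\T$, possibly equal, with
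\begin{equation}\label{mutual}
D_mg(y_1,m_T,y_2)\ne0\qquad\text{and}\qquad D_mg(y_2,m_T,y_1)\ne0 .
\end{equation}
Then there are $c>0$ and, for every large $n$, a subgame perfect equilibrium of the $n$-player game such that
\[
\sup_{t\le T}\E\,\dW(\mu^n_t,m_t)\ge c,\qquad \mathbb P\Big(\sup_{t\le T}\dW(\mu^n_t,m_t)\ge c\Big)\xrightarrow[n\to\infty]{}1 .
\]
\end{theorem}

The MFG solution is unique if $T\le\tau_*$. It is unique for every $T$ if $f$ is strictly monotone and $g$ is monotone. In both cases, these equilibria stay away from the only solution of the MFG.

For a concrete example, let $A$ be the unit ball, $\ell=|a|^2/2$, and $f(\cdot,\mu)=g(\cdot,\mu)=k*\mu$. Take $k$ smooth and even, with positive Fourier coefficients and $\|Dk\|_\infty,\|D^2k\|_\infty<1$. This game is strictly monotone and satisfies Assumption \ref{assC}. Condition \eqref{mutual} holds because $D_mg(x,\mu,y)=-Dk(x-y)$.

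\begin{remark}\label{rem:generic}
Condition \eqref{mutual} is open, and it is dense in a strong sense. If it fails, then $D_mg(y,m_T,y)=0$ for all $y$. It then holds after adding $\epsilon\int\varphi\,d\mu$ to $g$, for any smooth nonconstant $\varphi$ and any $\epsilon\ne0$. This term changes neither the MFG solutions, nor monotonicity, nor Assumption \ref{assC}.

In potential games, \eqref{mutual} only requires that $D_mg(\cdot,m_T,\cdot)\not\equiv0$. Indeed, suppose that $D_mg(x,m_T,y)=D_yk(x,y)$ with $k$ symmetric and $C^2$, and that \eqref{mutual} fails. On the open set $\{D_yk\ne0\}$ we have $D_xk=0$, hence $D_xD_yk=0$. By connectedness, $D_yk(\cdot,y)$ is constant for each $y$. It vanishes at $x=y$, so it is zero.
\end{remark}

For the rest of the section, put $\mu_*=m_T$, $\Theta(x,y)=D_mg(x,\mu_*,y)$ and $\Phi(x)=x+\alpha_*(x,\mu_*)$.

\subsection{The coalition}
We first find a group of players who all gain, to first order, if they all shift their jumps.

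\begin{lemma}\label{lem:zeta}
There are a smooth field $\zeta:\T\to\R^d$, with $|\zeta|\le1$ and $\zeta\not\equiv0$, and constants $c_0,\rho>0$ such that
\[
\Psi(x):=\int_\T\Theta(x,\Phi(y))\cdot\zeta(y)\,\mu_*(dy)\le-3c_0\quad\text{on}\quad\cO:=\{x:\operatorname{dist}(x,\Phi(\supp\zeta))\le2\rho\}.
\]
\end{lemma}

\begin{proof}
The measure $\mu_*$ has full support, because with positive probability the state never jumps. The map $\Phi$ is onto, because it is homotopic to the identity. For $y\in\T$, let $\varphi_y\ge0$ be a smooth function with $\int\varphi_y\,d\mu_*=1$, supported near a point of $\Phi^{-1}(y)$.

If $\Theta(y,y)\ne0$ for some $y$, take $\zeta=-\varphi_y\Theta(y,y)$. As the support shrinks, $\Psi$ tends to $-|\Theta(y,y)|^2$ uniformly on $\Phi(\supp\zeta)$. Otherwise $\Theta$ vanishes on the diagonal, and we take $\zeta=-\varphi_{y_1}\Theta(y_2,y_1)-\varphi_{y_2}\Theta(y_1,y_2)$. Then $\Psi$ tends to $-|\Theta(y_1,y_2)|^2$ on $\Phi(\supp\varphi_{y_1})$ and to $-|\Theta(y_2,y_1)|^2$ on $\Phi(\supp\varphi_{y_2})$. In both cases we fix small supports, normalize $\zeta$, and use the continuity of $\Psi$.
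\end{proof}

We fix $\zeta,c_0,\rho$ and introduce a parameter $\beta\in(0,1)$. Below, $\beta$ is taken small, and then $n$ is taken large depending on $\beta$. The constants $C$ depend on neither. Set
\[
t_0=T-\beta^8\in I,\qquad t_1=T-1/n .
\]
By \eqref{est}, \eqref{myopic} and (C.2), whenever $s\in[t_0,T]$, $\dW(m_\bx,\mu_*)\le4\beta$ and $i\ne j$, we have
\begin{gather}
|x_j+\gamma^{0,j}(s,\bx)-\Phi(x_j)|\le\rho/2,\qquad|(n-1)q^{ij}(s,\bx)-\Theta(x_i,\Phi(x_j))|\le c_0/2,\label{loc1}\\
\Big|\frac1{n-1}\sum_{k\ne i}\Theta(x_i,\Phi(x_k))\cdot\zeta(x_k)-\Psi(x_i)\Big|\le c_0/2 .\label{loc2}
\end{gather}
Indeed, each left side is at most $C(\beta+1/n)$.

\subsection{A small credible penalty}

\begin{proposition}\label{prop:penalty}
Let $t\in[t_0,t_1]$, $x_i\in\cO$ and $\dW(m_\bx,\mu_*)\le2\beta$. The game started at $(t,\bx)$ has a pure SPE, Borel in $(t,\bx)$, in which the excess cost of player $i$ is at least $n^{-12}$.
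\end{proposition}

\begin{proof}
One player shifts a jump so as to hurt player $i$. She is rewarded by a shift of a second player, who is rewarded by a third, and so on. The proof has four steps.\medskip

\emph{Step 1: choice of the next mover.} Call a pair $(i,\by)$ \emph{exposed} if $y_i\in\cO$ and $\dW(m_\by,\mu_*)\le3\beta$. For such a pair, Lemma \ref{lem:zeta} and \eqref{loc2} give an index $j\ne i$ with $\Theta(y_i,\Phi(y_j))\cdot\zeta(y_j)\le-5c_0/2$. Let $j(i,\by)$ be the smallest one, and note that $y_j\in\supp\zeta$. By \eqref{loc1}, for $s\in[t_0,T]$, $|\bx'-\by|\le n^{-1/4}$ and $|b|\le\rho$,
\begin{equation}\label{helper}
q^{ij}(s,\bx')\cdot\zeta(y_j)\le-\frac{c_0}n,\qquad x'_j+\gamma^{0,j}(s,\bx')+b\in\cO .
\end{equation}
For each $j$ we also fix a configuration $\by^{*j}$ such that $(j,\by^{*j})$ is exposed. It exists for large $n$, since empirical measures approximate $\mu_*$.\medskip

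\emph{Step 2: the strategies.} For $k\ge0$ let
\[
\tau_k=n^{-2}(4/5)^k,\qquad\eta_k=n^{-8(3/2)^k}.
\]
Play proceeds in stages. Stage $k$ starts at a time $s_k$ with an exposed pair $(i_k,\by^k)$, and we set $j_k=j(i_k,\by^k)$. Initially $(s_0,i_0,\by^0)=(t,i,\bx)$. Let $s$ be the time of the first opportunity of any player after $s_k$. The stage \emph{succeeds} if this opportunity belongs to $j_k$ and
\[
s-s_k\in[\tau_k,2\tau_k],\qquad|\bX_{s-}-\by^k|\le n^{-1/4}.
\]
If the stage does not succeed, then $\gamma^0$ is prescribed at this opportunity and at all later ones, whatever happens. If it succeeds, player $j_k$ is prescribed the action $\gamma^{0,j_k}(s,\bX_{s-})+b_k$, where
\[
b_0=-\eta_0\,\zeta(y^0_{j_0}),\qquad b_k=\eta_k\,\zeta(y^k_{j_k})\quad(k\ge1).
\]
If she chooses anything else, $\gamma^0$ is prescribed from then on. If she complies, stage $k+1$ starts with $s_{k+1}=s$ and $i_{k+1}=j_k$. We take $\by^{k+1}=\bX_s$ if $(j_k,\bX_s)$ is exposed, and $\by^{k+1}=\by^{*j_k}$ otherwise. All the time windows lie before $T$, since $\sum_k2\tau_k=10n^{-2}<1/n$.\medskip

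\emph{Step 3: probability of success.} Let $p_k$ be the probability that stage $k$ succeeds, given the history at its start. With $\mathbf W$ a Brownian motion in $\R^{nd}$,
\[
p_k=\int_{\tau_k}^{2\tau_k}\lambda e^{-\lambda nv}\,\mathbb P\big(|\bx'+\sigma\mathbf W_v-\by^k|\le n^{-1/4}\big)\Big|_{\bx'=\bX_{s_k}}\,dv .
\]
We claim that $\by^k=\bX_{s_k}$ for $k\le\sqrt n$. Indeed, the mover lands in $\cO$ by \eqref{helper}. Moreover, $\dW(m_{\bX_{s_{k+1}}},m_{\by^k})\le n^{-3/4}+C/n$. By induction the empirical measure is within $2\beta+Cn^{-1/4}\le3\beta$ of $\mu_*$ at the start of these stages, which proves the claim. For such $k$, Chebyshev's inequality shows that the probability under the integral is at least $1-Cn^{-1/2}$.

For general $k$, the heat kernel of $\T^n$ at a time $v\in[\tau_k,2\tau_k]$ is at least $\exp(-nd/(8\sigma^2\tau_k))$. A ball of radius $n^{-1/4}$ has volume at least $n^{-Cn}$. Altogether,
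\begin{equation}\label{pk}
p_k\ge\frac{\lambda}{4}\,n^{-2}(4/5)^k\quad(k\le\sqrt n),\qquad p_k\ge\exp\big(-Cn^3(5/4)^k\big)\quad(k\ge0).
\end{equation}

\emph{Step 4: incentives.} We compute the excess cost of player $i_k$ at the start of stage $k$ by \eqref{excess}. Nothing contributes unless stage $k$ succeeds. In that case, by \eqref{taylor}, the move of $j_k$ contributes $q^{i_kj_k}\cdot b_k+O(\eta_k^2)$. All later moves together contribute at most $C\sum_{l>k}\eta_l\le C\eta_k^{3/2}$ in absolute value. Since $\eta_k^{1/2}\le n^{-4}$, it follows from \eqref{helper} that this excess cost is
\begin{equation}\label{reward}
\text{at least }\ \frac{c_0p_0\eta_0}{2n}\ \text{ if }k=0,\qquad\text{at most }\ -\frac{c_0p_k\eta_k}{2n}\ \text{ if }k\ge1 .
\end{equation}
By \eqref{pk}, the first quantity is at least $\lambda c_0n^{-11}/8\ge n^{-12}$.

It remains to check optimality at every node. Unless the node is the success of a stage, the continuation is $\gamma^0$ whatever the mover does, so her prescribed action is optimal. Suppose that stage $k$ has just succeeded. We measure the cost of $j_k$ relative to playing $\gamma^{0,j_k}$ with continuation $\gamma^0$. Any deviation costs at least $0$. By \eqref{taylor} and \eqref{reward}, compliance costs at most $C\eta_k^2-c_0p_{k+1}\eta_k^{3/2}/(2n)$. It is therefore enough that
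\[
p_{k+1}\ge Cn\,\eta_k^{1/2}=Cn^{1-4(3/2)^k}.
\]
For $k+1\le\sqrt n$ this follows from the first bound in \eqref{pk}, because $4(3/2)^k-3\ge(k+1)/2$. For $k+1>\sqrt n$ it follows from the second, because $(6/5)^k\ge(6/5)^{\sqrt n-1}\gg n^3$. In both cases the required size of $n$ does not depend on $k$.
\end{proof}

\subsection{Amplification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The coalition will shift its jumps while the empirical measure is near $\mu_*$. The region where it does so expands with time, so that a player at its edge can still expect others to follow her. We argue in three steps.\medskip

\emph{Step 1: the strategies.} For $t\le t_1$ define
\[
\psi_t(\mu)=\big(\beta-\dW(\mu,\mu_*)-(t_1-t)^{1/8}\big)_+,\qquad\xi^j(t,\bx)=(t_1-t)\,\psi_t(m_\bx)\,\zeta(x_j),
\]
and let $\xi=0$ after $t_1$. Since $\psi_t=0$ when $t_1-t\ge\beta^8$, Proposition \ref{prop:shift}(b) applies to $\xi$ for small $\beta$.

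On $[0,t_0]$ the players use a Markovian SPE of the game with horizon $t_0$ and terminal costs $V^{\xi,i}(t_0,\cdot)$, given by Lemma \ref{lem:exist}. After $t_0$, whatever happened before, they are prescribed $\gamma^\xi$ until the first \emph{offence}. An offence is a deviation by a player $i$ at a node where $\xi^i(t,\bx)\ne0$; other deviations are ignored. At such a node $\dW(m_\bx,\mu_*)<\beta$, so this distance is at most $2\beta$ after the jump. If the offender lands in $\cO$, play switches to the equilibrium of Proposition \ref{prop:penalty} that penalizes her. Otherwise it switches to $\gamma^0$.\medskip

\emph{Step 2: this profile is an SPE.} Optimality holds by construction up to time $t_0$ and after an offence. It also holds at the remaining nodes of player $i$ with $\xi^i=0$, because there $\gamma^{\xi,i}=B^i[\gamma^\xi]$ and her action does not affect the continuation profile.

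Consider a node of player $i$ at $(t,\bx)$, with $t>t_0$, no earlier offence, and $\xi^i(t,\bx)\ne0$. Put $\theta=t_1-t\le\beta^8$ and $\psi=\psi_t(m_\bx)\in(0,\beta]$, and note that $x_i\in\supp\zeta$. Again we measure costs relative to playing $\gamma^{0,i}$ with continuation $\gamma^0$. A deviation that lands in $\cO$ costs at least $n^{-12}$. A deviation $a$ that lands outside $\cO$ has $|a-\gamma^{0,i}|\ge\rho$ by \eqref{loc1}, so it costs at least $\kappa\rho^2/2$. Compliance costs
\[
\Gamma=\cE^{ii}(t,\bx,\gamma^{\xi,i})+V^{\xi,i}(t,\bx')-V^{0,i}(t,\bx'),\qquad\bx'=\bx+e_i\gamma^{\xi,i}(t,\bx),
\]
and it suffices to show that $\Gamma\le n^{-12}$.

By \eqref{stab}, $|\gamma^{\xi,i}-\gamma^{0,i}|\le\theta\psi+C\theta^{3/2}$ at $(t,\bx)$. Hence $x_i'\in\cO$, and the first term of $\Gamma$ is at most $C\theta^2(\psi^2+\theta)$. For the rest we use \eqref{excess}, recalling that $\gamma^\xi=\gamma^0$ after $t_1$. For $s\in[t,t_1]$ and any $\by\in\T^n$, estimates \eqref{stab} and \eqref{taylor} give
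\begin{align*}
\sum_j\cE^{ij}\big(s,\by,\gamma^{\xi,j}(s,\by)\big)&\le(t_1-s)\,\psi_s(m_\by)\sum_{j\ne i}q^{ij}(s,\by)\cdot\zeta(y_j)+C\theta^{3/2}\\
&\le(t_1-s)\,\psi_s(m_\by)\big(\Psi(y_i)+c_0\big)+C\theta^{3/2}.
\end{align*}
The second line uses \eqref{loc1} and \eqref{loc2}, which hold wherever $\psi_s(m_\by)>0$. Starting from $(t,\bx')$, we have $\E|X^i_s-x_i'|\le C\sqrt\theta$ and $\E\,\dW(m_{\bX_s},m_\bx)\le C(\sqrt\theta+1/n)$. The functions $\psi_s$ and $\Psi$ are Lipschitz, and $\Psi(x_i')\le-3c_0$. Therefore
\[
\E\big[\psi_s(m_{\bX_s})\big(\Psi(X^i_s)+c_0\big)\big]\le-2c_0\,\psi_s(m_\bx)+C(\sqrt\theta+1/n).
\]
Since $\psi>0$, we have $\psi_s(m_\bx)=\psi+\theta^{1/8}-(t_1-s)^{1/8}$, and so
\[
\int_t^{t_1}(t_1-s)\,\psi_s(m_\bx)\,ds=\theta^2\Big(\frac\psi2+\frac{\theta^{1/8}}{34}\Big).
\]
Collecting terms, we obtain
\[
\Gamma\le\theta^2\Big(C\psi^2-\lambda c_0\psi+C\sqrt\theta-\frac{\lambda c_0}{17}\theta^{1/8}+\frac Cn\Big).
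\]
Now $\psi\le\beta$ and $\sqrt\theta\le\beta^3\theta^{1/8}$. For small $\beta$ this gives
\[
\Gamma\le\theta^2\Big(\frac Cn-\frac{\lambda c_0}{20}\theta^{1/8}\Big).
\]
The right side is negative unless $\theta\le Cn^{-8}$. In all cases $\Gamma\le Cn^{-17}\le n^{-12}$, as required.\medskip

\emph{Step 3: the flow stays away from $m$.} Fix $y_0\in\cO$. Mollifying $\frac{\delta g}{\delta m}(y_0,\mu_*,\cdot)$ gives a smooth function $\varphi$, independent of $\beta$, with $\langle D\varphi(\Phi)\cdot\zeta,\mu_*\rangle\le-2c_0$. Let $\alpha$ be as in Proposition \ref{prop:conv}, and put
\[
e_s=\dW(\mu^n_s,m_s),\qquad\mathcal D=e_{t_0}+e_T+\int_{t_0}^Te_s\,ds .
\]
In equilibrium, $\gamma^\xi$ is played after $t_0$. By It\^o's formula,
\begin{equation}\label{ito}
\langle\varphi,\mu^n_T-m_T\rangle-\langle\varphi,\mu^n_{t_0}-m_{t_0}\rangle-\int_{t_0}^T\langle G_s,\mu^n_s-m_s\rangle\,ds=\mathcal S+\mathcal M .
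\end{equation}
Here $G_s=\frac{\sigma^2}2\Delta\varphi+\lambda(\varphi(\cdot+\alpha(s,\cdot))-\varphi)$, the martingale increment $\mathcal M$ satisfies $\E\mathcal M^2\le C/n$, and
\[
\mathcal S=\frac\lambda n\sum_j\int_{t_0}^T\Big(\varphi\big(X^j_s+\gamma^{\xi,j}(s,\bX_s)\big)-\varphi\big(X^j_s+\alpha(s,X^j_s)\big)\Big)\,ds .
\]
The functions $G_s$ are uniformly Lipschitz, so the left side of \eqref{ito} is at least $-C\mathcal D$. By \eqref{stab} and \eqref{close}, $\gamma^{\xi,j}-\alpha=\xi^j+O(e_s+r_n+\beta^{12})$. Expanding $\varphi$ and then replacing $\mu_s^n$ by $m_s$, we get
\[
\mathcal S\le\lambda\int_{t_0}^{t_1}(t_1-s)\,\psi_s(m_s)\,\big\langle D\varphi(\cdot+\alpha(s,\cdot))\cdot\zeta,m_s\big\rangle\,ds+C(\mathcal D+r_n+\beta^{20}).
\]
On $[t_0,T]$ we have $\dW(m_s,\mu_*)+\|\alpha(s,\cdot)-\alpha_*(\cdot,\mu_*)\|_\infty\le C\beta^4$. So for small $\beta$ the bracket is at most $-c_0$, and $\psi_s(m_s)\ge\beta/4$ when $t_1-s\le(\beta/2)^8$. The first term on the right is thus at most $-2^{-19}\lambda c_0\beta^{17}$.

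We now fix $\beta$ so small that $C\beta^{20}\le2^{-20}\lambda c_0\beta^{17}$. Then \eqref{ito} gives $\mathcal D\ge c'-C|\mathcal M|$ for all large $n$, with $c'>0$ independent of $n$. Both conclusions follow, because $\mathcal D\le3\sup_se_s$ and $\E\mathcal D\le3\sup_s\E e_s$.
\end{proof}

\begin{remark}
Near the horizon the effect is necessarily small. For any SPE and $t\in I$, let $\delta(t)$ be the supremum of the absolute excess costs over all histories ending at time $t$ or later. By \eqref{taylor}, every action taken after $t$ is within $C\sqrt{\delta(t)}$ of $\gamma^0$. Then \eqref{excess} gives $\delta(t)\le C(T-t)\sqrt{\delta(t)}$, that is, $\delta(t)\le C(T-t)^2$. The next section shows that the effect can be large away from the horizon.
\end{remark}

\section{Application: a toy model of collusion in a liquid market}\label{sec:toy}

Fix a modulus $\omega$. Take $d=1$, $A=[0,1]$ and no marks, so that a player can land anywhere on the circle. With $\lambda'=\lambda+2\pi^2\sigma^2$, let
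\[
\ell(x,a)=\omega^{-1}(|x+a|),\qquad g(x,\mu)=-\int_\T\sin(2\pi y)\,\mu(dy),\qquad f=\lambda'g,
\]
where $|y|$ is the distance from $y$ to $0$ in $\T$. One may think of banks that reset their reserves when they have access to the market. The level $0$ is cheapest for each bank, while a somewhat higher level benefits the others. As in \cite{BCD}, $\lambda$ measures liquidity.

Put $\phi(y)=\sin(2\pi y)-\omega^{-1}(|y|)$, and write $g(\mu)$ for $g(x,\mu)$. By It\^o's formula, under any profile and after any history ending at $(t,\bx)$,
\begin{equation}\label{toycost}
J^i(h)=g(m^i_\bx)+\E\int_t^T\omega^{-1}(|X^i_s|)\,dN^i_s-\frac1{n-1}\sum_{j\ne i}\E\int_t^T\sin(2\pi X^j_s)\,dN^j_s .
\end{equation}
The sum of the costs is therefore minimal when every jump lands at a maximizer $y^*$ of $\phi$. In the MFG every jump lands at $0$.

\begin{theorem}\label{thm:toy}
This game is monotone, has a unique MFG solution $m$, and satisfies Assumptions \ref{assA} and \ref{assB} with modulus $\omega$. All its subgame perfect equilibria converge to $m$ if and only if \eqref{osgood} holds. If \eqref{osgood} fails, there is $T_0<\infty$, depending only on $\omega$, such that for every $n\ge2$ some pure SPE makes all jumps before time $T-T_0/\lambda$ land at the social optimum $y^*$.
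\end{theorem}

\begin{proof}
The costs $f$ and $g$ do not depend on $x$, so they are monotone, and landing at $0$ is the only optimal choice against any flow. Assumption \ref{assB} holds with $U=g$ and $\Lambda=0$. Under \eqref{osgood}, Theorem \ref{thm:osgood} applies.

Suppose that \eqref{osgood} fails. By concavity, $\omega(\delta)/\delta\to\infty$ as $\delta\to0$. So $\phi$ is concave on $[0,1/2]$, with $\phi(0)=0$ and $\phi'(0+)=2\pi$. It follows that $y^*\in(0,1/4]$ and that $\phi(y)\ge y\,\phi(y^*)/y^*>0$ on $(0,y^*]$. Hence
\[
T_0=\int_0^{\omega^{-1}(y^*)}\frac{d\delta}{\phi(\omega(\delta))}<\infty .
\]
Following \cite{KK}, let $\delta$ be the strictly increasing solution of $\delta'=\lambda\phi(\omega(\delta))$, $\delta(0)=0$, on $[0,T_0/\lambda]$. Put $y(\tau)=\omega(\delta(\tau))$ on this interval, and $y(\tau)=y^*$ afterwards. Then
\begin{equation}\label{KK}
\omega^{-1}(y(\tau))\le\lambda\int_0^\tau\phi(y(s))\,ds\qquad\text{for all }\tau\ge0 .
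\end{equation}
Prescribe landing at $y(T-t)$ until someone deviates, and at $0$ afterwards. By \eqref{toycost}, landing at $0$ is optimal after a deviation, and \eqref{KK} says that no first deviation is profitable. So this is an SPE. Finally, for every $n$,
\[
g(m_T)-\E\,g(\mu^n_T)=\lambda\int_0^Te^{-\lambda'\tau}\sin(2\pi y(\tau))\,d\tau>0 .\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:concl}

When jump sizes are controlled, noise, monotonicity and subgame perfection together do not justify the mean field limit. What matters is how far a small reward can move a player. With discrete jump sizes and random fees, monotone games have only the MFG solution as a limit. With smooth convex costs, generic games have other limits as well, and in the toy model these approach the social optimum as liquidity grows.

We have worked on the torus, with public opportunities and with control of the jumps only. In particular, the linear-quadratic model of \cite{BCD}, whose costs are unbounded, is not covered as it stands. We have also not described the full set of limits when Osgood's condition fails. Both questions are left open.

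\appendix
\section{Intermediate results}\label{app}

\subsection{Existence of equilibria}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
Fix $n$ and continuous terminal costs $G^i$. Consider the profiles of kernels $\pi^j(t,\bx,z;da)$, identified up to $dt\,d\bx\,\nu(dz)$-null sets. They form a convex, compact and metrizable set for the weak topology of Young measures, in which the test functions are integrably bounded and continuous in $a$. The cost $V^i[\pi]$ is the unique bounded mild solution with terminal value $G^i$ and source
\[
f^i+\lambda\sum_j\int_Z\int_A\big(V^i(\bx+e_ja)-V^i(\bx)+\mathbf 1_{\{i=j\}}\ell(x_i,a,z)\big)\,\pi^j(da)\,\nu(dz).
\]
These sources are bounded uniformly in $\pi$, so the functions $V^i[\pi]$ are equicontinuous. The heat kernel is integrable in space and time, so we can pass to the limit in the mild formula. Thus $\pi\mapsto V[\pi]$ is continuous for the uniform norm.

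Associate with $\pi$ the set of profiles $\pi'$ such that, for every $j$, the regret with respect to $V^j[\pi]$ has zero integral under $\pi'^j(da)\,dt\,d\bx\,\nu(dz)$. This set is convex, and it is nonempty by measurable selection. The correspondence has a closed graph. The Kakutani--Fan--Glicksberg theorem \cite[Corollary 17.55]{AB} gives a fixed point. On the null set where its regret is positive, replace it by a Borel minimizer. This does not change $V$, and we obtain a Markovian SPE.

For the MFG, use one-player kernels $\pi(s,x,z;da)$, and let $m[\pi]$ be the flow of the state started from $(t,\mu)$. For continuous $\varphi$, the quantity $\langle\varphi,m_s[\pi]\rangle$ is a cost of the above type, so it is continuous in $\pi$. The flows are equicontinuous in time. Hence $m[\pi]$ and the associated value function depend continuously on $\pi$, and the same fixed point argument applies.
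\end{proof}

\subsection{A-priori estimates uniform in the number of players}

\begin{lemma}\label{lem:apriori}
Under Assumptions \ref{assA} and \ref{assC} there is a constant $K$ with the following property. For every $L$ there are $C_L,\tau_L>0$, independent of $n$ and $T$, such that for $\tau_*\le\tau_L$, $\gamma\in\cA_L$ and $\varphi\in C(\T^n)$,
\begin{equation}\label{BEL}
\Lip(P^\gamma_{t,s}\varphi)\le2\min\Big\{\Lip\varphi,\ \frac{\|\varphi\|_\infty}{\sigma\sqrt{s-t}}\Big\}.
\end{equation}
Moreover, $V^i=V^i[\gamma]$ satisfies
\[
|D_jV^i|\le Kw_{ij},\qquad\Lip(D_jV^i)\le Kw_{ij},\qquad|D_jV^i(t)-D_jg^i|\le C_Lw_{ij}\sqrt{T-t},\qquad D^2_iV^i\ge-(\kappa_2+\kappa)I_d .
\]
\end{lemma}

\begin{proof}
We have $D_ig^i=D_xg(x_i,m^i_\bx)$ and $D_jg^i=D_mg(x_i,m^i_\bx,x_j)/(n-1)$ for $j\neq i$. Therefore
\begin{equation}\label{gi}
|D_jg^i(\bx)-D_jg^i(\bx')|\le Cw_{ij}\Big(|x_i-x_i'|+|x_j-x_j'|+\frac1n\sum_k|x_k-x'_k|\Big).
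\end{equation}
Choose $K_0$ such that $|D_jf^i|$, $|D_jg^i|$ and $\Lip(D_jg^i)$ are at most $K_0w_{ij}$, and set $K=3K_0$. Mollification in $\bx$ preserves these bounds, the inequality $D_i^2g^i\ge-\kappa_2I_d$, and the class $\cA_L$. For fixed $n$, the mild formula shows that $P^\gamma\varphi$ and $V^i$ are stable under uniform convergence of the data. So we may assume that $\gamma,f^i,g^i,\varphi$ are smooth in $\bx$.\medskip

\emph{Step 1: the gradient estimate.} Let $\mathbf J_s$ be the derivative of $\bX_s$ with respect to its initial value at time $t$, in a unit direction $\mathbf v$. It is constant between opportunities. At an opportunity of $j$, its $j$-th component increases by $\sum_kD_k\gamma^jJ^k$. By Schur's test, the matrix $(D_k\gamma^j)_{j,k}$ has operator norm at most $2L$. Hence
\[
\E|\mathbf J_s|^2\le e^{4\lambda(L+L^2)(s-t)}\le4
\]
if $\tau_L$ is small. This gives the first bound in \eqref{BEL}.

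For the second we use the argument of Bismut, Elworthy and Li \cite{EL}. The martingale $P^\gamma_{s',s}\varphi(\bX_{s'})$, $s'\in[t,s]$, has continuous part $\sigma\int DP^\gamma_{s',s}\varphi(\bX_{s'})\cdot d\mathbf W_{s'}$. Thus
\[
\E\Big[\varphi(\bX_s)\int_t^s\mathbf J_{s'}\cdot d\mathbf W_{s'}\Big]=\sigma\int_t^s\E\big[DP^\gamma_{s',s}\varphi(\bX_{s'})\cdot\mathbf J_{s'}\big]\,ds'=\sigma(s-t)\,DP^\gamma_{t,s}\varphi(\bx)\cdot\mathbf v,
\]
and the Cauchy--Schwarz inequality concludes.\medskip

\emph{Step 2: weighted bounds.} Let $F^i=f^i+\lambda\ell(x_i,\gamma^i)$. Differentiating the backward equation for $V^i$ in $x_j$ gives
\begin{equation}\label{DV}
D_jV^i(t)=P^\gamma_{t,T}D_jg^i+\int_t^TP^\gamma_{t,s}R_j(s)\,ds,\qquad R_j=D_jF^i+\lambda\sum_k(D_j\gamma^k)^\top D_kV^i(\bx+e_k\gamma^k).
\end{equation}
Let $M(t)=\max_j\|D_jV^i(t)\|_\infty/w_{ij}$. Since $\sum_kw_{ik}w_{kj}\le3w_{ij}$, we have $|R_j|\le C_L(1+M)w_{ij}$. By Gronwall's lemma, $M\le K$ if $\tau_L$ is small, and then $|R_j|\le C_Lw_{ij}$. Applying \eqref{BEL} to \eqref{DV} gives
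\[
\Lip(D_jV^i)\le(2K_0+C_L\sqrt{\tau_L})\,w_{ij}\le Kw_{ij}.
\]
Each coordinate of $\bX$ moves by at most $C\sqrt{T-t}$ in mean. So \eqref{gi} and \eqref{DV} give the bound on $D_jV^i-D_jg^i$.\medskip

\emph{Step 3: semiconvexity.} The function $V^i$ is the mild solution with terminal value $g^i$ and source $S=F^i+\lambda\sum_k(V^i(\bx+e_k\gamma^k)-V^i(\bx))$. We have
\[
D_iS=R_i+\lambda\sum_k\big(D_iV^i(\bx+e_k\gamma^k)-D_iV^i(\bx)\big).
\]
Since $|D_kD_iV^i|\le\Lip(D_kV^i)\le Kw_{ik}$, it follows that $|D_iS|\le C_L$. The gradient estimate for the heat semigroup now gives
\[
D_i^2V^i(t)\ge D_i^2H_{T-t}g^i-C_L\sqrt{\tau_L}\,I_d\ge-(\kappa_2+\kappa)I_d
\]
if $\tau_L$ is small enough.
\end{proof}

\end{document}
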